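\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\K}{\mathcal K}
\renewcommand{\L}{\mathcal L}
\newcommand{\id}{\mathrm{id}}
\newcommand{\yon}{\mathrm y}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\of}{\circ}
\newcommand{\hc}{\odot}
\newcommand{\tens}{\otimes}
\newcommand{\iso}{\cong}
\newcommand{\Rar}{\Rightarrow}
\newcommand{\brar}{\mathrel{\ooalign{$\to$\cr\hfil$\mapstochar$\hfil\cr}}}
\newcommand{\conc}{{}^\frown}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
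\newcommand{\ps}{\widehat}
\newcommand{\cls}[2]{\langle #1\mid #2\rangle}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Prof}{(\Set,\Set')\text{-}\mathsf{Prof}}
\newcommand{\ModRel}{\mathsf{ModRel}}
\DeclareMathOperator{\Dn}{Dn}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=1pt}

\title{Yoneda morphisms, internal homs and closedness\\ in augmented virtual double categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koudenburg has shown that, in a monoidal augmented virtual double category, the presheaf object of an object $A$ with horizontal dual $A^\circ$ is the internal hom $[A^\circ,\ps I]$, provided that four side conditions hold. We determine exactly when this description is valid. The object $A$ need not be unital, the companion of the Yoneda morphism obtained from an internal hom need not be assumed to exist, and the conditions on restrictions can be replaced by a weaker one that is necessary. Counterexamples show that the unconditional statement fails in both directions. For lifting Yoneda morphisms along universal horizontal morphisms we obtain a theorem that applies to every functor.

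We then extend the theorem from $\ps I$ to other targets. In a monoidal equipment with duals and inverters, Yoneda embeddings give internal homs into all Cauchy complete objects; in the augmented virtual setting the same holds under a size condition. This is a counterpart of the fact that power objects give exponentials. None of Cauchy completeness, inverters and the size condition can be omitted.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

There are three equivalent ways of asking that a finitely complete category with a subobject classifier $\Omega$ be a topos: it has power objects, it has the exponentials $\Omega^X$, or it has all exponentials; see Sections~IV.1 and~IV.2 of \cite{MM}. In \cite{K24} Koudenburg generalises the equivalence of the first two to a monoidal augmented virtual double category $(\K,\tens,I)$. The role of $\Omega$ is played by a Yoneda embedding $\yon\colon I\to\ps I$, and that of the power object of $A$ by a Yoneda embedding $\yon_A\colon A\to P$. The two are related through a weak horizontal dual $A^\circ$, whose copairing $\iota\colon I\brar A^\circ\tens A$ turns each $J\colon A\brar B$ into an adjunct $J^\flat\colon I\brar A^\circ\tens B$. Theorem~8.21 of \cite{K24} says, roughly, that $\yon_A$ is a Yoneda embedding if and only if $P$ is the internal hom $[A^\circ,\ps I]_\iota$. It assumes that
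\begin{enumerate}[label=(\roman*)]
\item $\K$ has restrictions on the right;
\item the functor $A^\circ\tens-$ preserves them;
\item $A$ is unital;
\item $\yon_A$ has a companion.
\end{enumerate}

Our first aim is to find the exact range of this theorem. Call $\iota$ \emph{stable} if horizontal morphisms with source $A$ can be restricted on the right and $J\mapsto J^\flat$ preserves these restrictions. This follows from (i) and (ii). Theorem~\ref{monoidal} below shows that stability suffices in their place, and that it holds whenever the two sides of Koudenburg's equivalence both do. In passing from the internal hom to the Yoneda morphism, (iv) becomes a conclusion. Condition (iii) can be deleted for horizontal duals. For weak horizontal duals it is replaced by the existence of a `left unit', which is again necessary.

One would like the existence of a Yoneda embedding for $A$ to be equivalent to that of $[A^\circ,\ps I]$ without any conditions. Theorem~\ref{counter} shows that both implications are then false, even when $\K$ has all unary restrictions and $A$ is unital.

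Koudenburg derives his theorem from two results on lifting Yoneda embeddings along a functor $F\colon\K\to\L$, Theorems~8.33 and~8.36 of \cite{K24}, and we work in the same generality. Both results assume that certain restrictions exist and are preserved by $F$. For a universal horizontal morphism $C\brar FA$ stability turns out to be automatic as soon as the Yoneda morphism $C\to\ps C$ admits nullary restrictions. In that case, for any $F$ whatsoever, $A$ has a Yoneda morphism with a companion if and only if there is a universal vertical morphism from $F$ to $\ps C$ (Corollary~\ref{lifting}).

Our second aim is the third of the classical conditions, which \cite{K24} does not derive from the other two. Theorem~\ref{closed} shows that, given duals and inverters, the existence of Yoneda embeddings is equivalent to that of the internal homs $[X,C]$ for a class of targets $C$ that contains the presheaf objects, the unital total objects and the Cauchy complete objects of bounded size. In an equipment the size condition is void, so that $C$ can be any Cauchy complete object. The literal analogue of the classical theorem, with $C$ arbitrary, is false; Proposition~\ref{sharp} shows this, as well as the need for inverters and for the size condition.

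We close by comparing with earlier work. Our constructions of the evaluation from a Yoneda morphism, and conversely, are those of \cite{K24}, adapted to left units; other arguments taken from there are credited where they occur. Weber \cite{Weber} constructs Yoneda structures from internal homs, in $2$-categories that are assumed to be cartesian closed. Arkor and McDermott \cite{AM} have recently strengthened the relation between presheaf objects and free cocompletions in virtual equipments; for the relation with internal homs they refer to Theorem~8.21 of \cite{K24}. In a unital virtual equipment (i)--(iv) always hold (for (ii) see the proof of Proposition~\ref{criteria}). Our first group of results therefore concerns settings in which units or restrictions can be missing, while the second has content for equipments too.

\section*{Overview}
\addcontentsline{toc}{section}{Overview}

Section~\ref{s:units} recalls Yoneda morphisms and introduces left units. Section~\ref{s:copairings} studies copairings relative to a functor and gives criteria for stability. The correspondence between Yoneda morphisms and internal homs is proved in Section~\ref{s:main}, and the counterexamples to its unconditional form are in Section~\ref{s:counter}. Section~\ref{s:closed} treats internal homs with other targets.

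\subsection*{References to \cite{K24}}
A number preceded by the letter `F' refers to \cite{K24}; thus the theorem discussed above is Theorem~F8.21.

\subsection*{Notation}
We use the terminology of \cite{K20,K24}, with the following additions.
\begin{itemize}[label=-,itemsep=1pt]
\item We write $\cls{f,\ul H,g}{K}$ for the collection of cells with horizontal source the path $\ul H$, vertical source $f$, vertical target $g$ and horizontal target $K$. Here $K$ is a horizontal morphism (unary cells) or an object (nullary cells). For horizontal cells we write $\cls{\ul H}{K}:=\cls{\id,\ul H,\id}{K}$.
\item Paths may be empty. The empty path at $X$ is $(X)$, and $\ul J\conc\ul H$ is concatenation. A path of identity cells is written $\id$ when its boundary is clear.
\item Vertical composition is $\of$, sometimes omitted between vertical morphisms. Horizontal composition of cells is $\hc$, in diagrammatic order. We freely use the interchange laws (Lemma~1.3 of \cite{K20})
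\[
(\psi\of\ul\phi)\hc(\psi'\of\ul\phi')=(\psi\hc\psi')\of(\ul\phi\conc\ul\phi'),\qquad \psi\of(\phi\hc\phi')=\psi\of(\phi,\phi').
\]
\end{itemize}

\section{Yoneda morphisms and left units}\label{s:units}

We first collect the definitions and results of \cite{K24} that are used throughout. We then isolate the part of the universal property of a horizontal unit that is detected by presheaves.

\subsection{Yoneda morphisms}
A cell $\rho\in\cls{f,J,g}{K}$ is \emph{cartesian} if all maps
\[
\rho\of-\colon\cls{h,\ul H,k}{J}\to\cls{fh,\ul H,gk}{K}
\]
are bijections. Then $J$ is the \emph{restriction} $K(f,g)$. For $f\colon X\to P$ the companion is $f_*=P(f,\id)$ and the conjoint is $f^*=P(\id,f)$. The object $P$ is \emph{unital} if $I_P=P(\id,\id)$ exists, and $f$ is \emph{full and faithful} if $f\of-$ is bijective on nullary cells with any given boundary. An \emph{augmented virtual equipment} has all restrictions of horizontal morphisms; an \emph{equipment} has horizontal units and composites as well.

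A horizontal cell $\kappa\colon\ul J\Rar K$ is \emph{cocartesian} if precomposition with $(\id_{\ul H'},\kappa,\id_{\ul H})$ is bijective, for all paths $\ul H'$ and $\ul H$ and all targets. It is \emph{right cocartesian} if this holds for empty $\ul H'$. A nullary cell $\eta\in\cls{d,\ul J,l}{P}$ is \emph{left Kan} if all maps
\[
\eta\hc-\colon\cls{l,\ul H,g}{P}\to\cls{d,\ul J\conc\ul H,g}{P}
\]
are bijections.

A morphism $\yon\colon A\to P$ is \emph{dense} if every cartesian cell in any $\cls{\yon,J,l}{P}$ is left Kan. It satisfies the \emph{Yoneda axiom} if each $J\colon A\brar B$ has a cartesian cell $\chi_J\in\cls{\yon,J,J^\lambda}{P}$, for some $J^\lambda\colon B\to P$. A \emph{Yoneda morphism} has both properties, and a \emph{Yoneda embedding} is moreover full and faithful. Following \cite{K15} we call a Yoneda morphism \emph{good} if it admits nullary restrictions, that is, all $P(\yon,l)$ exist. We need the following facts.
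\begin{enumerate}[label=(P\arabic*)]
\item If $\rho$ is cartesian then $\rho\of\phi$ is cartesian if and only if $\phi$ is (Lemma~F1.17).
\item If $\eta$ is left Kan then $\eta\hc\zeta$ is left Kan if and only if $\zeta$ is (Lemma~F2.2). If $\kappa$ is right cocartesian then $\eta\of\kappa$ is left Kan if and only if $\eta$ is (Lemma~F2.17). A vertical cell is left Kan if and only if it is invertible (Example~F1.3).
\item For a Yoneda morphism $\yon$, a cell in $\cls{\yon,J,l}{P}$ is cartesian if and only if it is left Kan (Lemma~F4.20).
\item A good Yoneda morphism is full and faithful if and only if its source is unital (Lemma~F4.6).
\item Functors preserve horizontal units, together with the cocartesian cells $(A)\Rar I_A$ (Corollary~5.5 of \cite{K20} and Lemma~F1.21).
\end{enumerate}

\subsection{Universal morphisms}
Let $F\colon\K\to\L$ be a functor and let $\mathcal J$ be a class of vertical morphisms of the form $FB\to T$, closed under isomorphism. Unpacking Definition~F1.39, $\eps\colon FP\to T$ is \emph{universal relative to $\mathcal J$} if
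\begin{enumerate}[label=(U\arabic*)]
\item all maps $\eps\of F-\colon\cls{f,\ul H,g}{P}\to\cls{\eps Ff,F\ul H,\eps Fg}{T}$ are bijections;
\item a morphism $FB\to T$ is in $\mathcal J$ if and only if it is isomorphic to $\eps Ff$ for some $f\colon B\to P$.
\end{enumerate}
If $\mathcal J$ consists of all morphisms $FB\to T$ then $\eps$ is \emph{universal from $F$ to $T$}. For a unital object $X$ of a monoidal $\K$, the \emph{internal hom} $[X,T]$ is an object with a universal morphism $X\tens[X,T]\to T$ from $X\tens-$ to $T$.

\subsection{Left units}
The next definition involves only horizontal cells.

\begin{definition}
A \emph{left unit} of $A$ is a morphism $U\colon A\brar A$ with a horizontal cell $\nu\colon(A)\Rar U$ such that
\[
-\of(\nu,\id)\colon\cls{U\conc\ul H}{J}\to\cls{\ul H}{J}
\]
is a bijection for every $J\colon A\brar B$ and every path $\ul H\colon A\brar B$. We write $\ell_J\colon(U,J)\Rar J$ for the cell with $\ell_J\of(\nu,\id_J)=\id_J$.
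\end{definition}

Taking $\ul H$ empty shows that left units are unique up to isomorphism. A horizontal unit is a left unit; Example~\ref{group} shows that the converse fails.

\begin{lemma}\label{unit from yoneda}
If $\yon\colon A\to P$ is a Yoneda morphism and $U=P(\yon,\yon)$ exists, then $U$ is a left unit of $A$.
\end{lemma}
\begin{proof}
Let $\eta$ be the cartesian cell defining $U$ and define $\nu$ by $\eta\of\nu=\id_\yon$. Composition with $\chi_J$ identifies $-\of(\nu,\id)$ with a map $\cls{\yon,U\conc\ul H,J^\lambda}{P}\to\cls{\yon,\ul H,J^\lambda}{P}$. This map is left inverse to $\eta\hc-$, which is a bijection by density.
\end{proof}

The restrictions of a left unit can stand in for conjoints, as follows.

\begin{lemma}\label{bending}
Let $(U,\nu)$ be a left unit of $A$ and assume that $J(\id,k)$ exists whenever $J$ has source $A$. Given $h\colon X\to A$, let $\rho$ be the cartesian cell defining $U_h:=U(\id,h)$. The map
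\[
\cls{h,\ul H,k}{J}\to\cls{\id,U_h\conc\ul H,k}{J},\qquad\phi\mapsto\ell_J\of(\rho,\phi)
\]
is a bijection.
\end{lemma}
\begin{proof}
Define $\nu_h\in\cls{h,(X),\id}{U_h}$ by $\rho\of\nu_h=\nu\of h$. We show that $\psi\mapsto\psi\of(\nu_h,\id)$ is the inverse. In one direction,
\[
\ell_J\of(\rho,\phi)\of(\nu_h,\id)=\ell_J\of(\nu\of h,\phi)=\ell_J\of(\nu,\id_J)\of\phi=\phi.
\]
For the other, factorising through $J(\id,k)$ shows that $-\of(\nu,\id)$ is also injective on cells with vertical source $\id_A$ and vertical target $k$. Hence every $\psi\in\cls{\id,K\conc\ul H,k}{J}$ satisfies
\begin{equation}\label{natural}
\ell_J\of(\id_U,\psi)=\psi\of(\ell_K,\id),
\end{equation}
because precomposing either side with $(\nu,\id)$ gives $\psi$. Likewise $\ell_U\of(\id_U,\nu)=\id_U$, because precomposing either side with $\nu$ gives $\nu$. Applying \eqref{natural} to $\rho$ we find
\[
\rho\of\ell_{U_h}\of(\rho,\nu_h)=\ell_U\of(\rho,\nu\of h)=\ell_U\of(\id_U,\nu)\of\rho=\rho,
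\]
so that $\ell_{U_h}\of(\rho,\nu_h)=\id_{U_h}$. A second use of \eqref{natural} now gives
\[
\ell_J\of\bigl(\rho,\psi\of(\nu_h,\id)\bigr)=\ell_J\of(\id_U,\psi)\of(\rho,\nu_h,\id)=\psi\of\bigl(\ell_{U_h}\of(\rho,\nu_h),\id\bigr)=\psi.\qedhere
\]
\end{proof}

\section{Copairings}\label{s:copairings}

In this section and the next, $F\colon\K\to\L$ is any functor of augmented virtual double categories, $\yon\colon C\to\ps C$ is a Yoneda morphism in $\L$, and $A$ is any object of $\K$. We use a notion of copairing that includes both the weak horizontal duals of Definition~F8.11 and the locally universal morphisms of Definition~F8.26.

\subsection{Stable copairings}
The conditions of Definition~F8.11 make sense for any functor.

\begin{definition}\label{copairing}
A morphism $\iota\colon C\brar FA$ is a \emph{copairing} if
\begin{enumerate}
\item each $J\colon A\brar B$ has a right cocartesian horizontal cell $\kappa_J\colon(\iota,FJ)\Rar J^\flat$;
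\item all maps $\kappa_J\of(\id_\iota,F-)\colon\cls{\ul H}{J}\to\cls{\iota\conc F\ul H}{J^\flat}$ are bijections.
\end{enumerate}
For $\phi\in\cls{\id,K,k}{J}$ we define $\phi^\flat\in\cls{\id,K^\flat,Fk}{J^\flat}$ by $\phi^\flat\of\kappa_K=\kappa_J\of(\id_\iota,F\phi)$. We call $\iota$
\begin{itemize}[label=-,itemsep=1pt]
\item \emph{stable} if, for all $J\colon A\brar B$ and $k\colon X\to B$, the restriction $J(\id,k)$ exists and its cartesian cell $\rho$ has $\rho^\flat$ cartesian;
\item \emph{surjective} if every morphism $C\brar FB$ is isomorphic to $J^\flat$ for some $J\colon A\brar B$;
\item \emph{pointwise} if, whenever $(FJ)(\id,g)$ exists, so does $J^\flat(\id,g)$, and the cell $(\iota,(FJ)(\id,g))\Rar J^\flat(\id,g)$ induced by $\kappa_J$ is right cocartesian.
\end{itemize}
\end{definition}

Thus a \emph{weak horizontal dual} of $A$ in a monoidal $\K$ is a unital object $A^\circ$ with a pointwise copairing $\iota\colon I\brar A^\circ\tens A$ for $F=A^\circ\tens-$. It is a \emph{horizontal dual} if $\iota$ is surjective. We call the dual stable if $\iota$ is.

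Fix a copairing $\iota$. We write
\[
u:=\iota^\lambda\colon FA\to\ps C\qquad\text{and}\qquad\ol J:=(J^\flat)^\lambda\colon FB\to\ps C.
\]
A morphism $FB\to\ps C$ is \emph{$\iota$-small} if it is isomorphic to some $\ol J$. A morphism $FP\to\ps C$ is \emph{$\iota$-universal} if it is universal relative to the $\iota$-small morphisms; for a weak horizontal dual this says that $P$ is the internal $\iota$-small hom $[A^\circ,\ps I]_\iota$. If $\iota$ is surjective and $\yon$ is good then every $g\colon FB\to\ps C$ is $\iota$-small, since $\ps C(\yon,g)\iso J^\flat$ for some $J$. In that case $\iota$-universal just means universal.

As in Definition~F8.35 we define $\xi_J\in\cls{u,FJ,\ol J}{\ps C}$ by
\[
\chi_\iota\hc\xi_J=\chi_{J^\flat}\of\kappa_J.
\]
It gives maps
\begin{equation}\label{transpose}
\xi_J\of F-\colon\cls{h,\ul H,k}{J}\to\cls{uFh,F\ul H,\ol JFk}{\ps C}.
\end{equation}
We call $\iota$ \emph{strong} if all of these are bijections. If a cartesian cell $\rho$ defining $\iota(\id,Fh)$ exists then $\chi_\iota\of\rho$ is left Kan, and
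\begin{equation}\label{compare}
(\chi_\iota\of\rho)\hc(\xi_J\of F\phi)=\chi_{J^\flat}\of\kappa_J\of(\rho,F\phi).
\end{equation}
Hence \eqref{transpose} is then bijective if and only if $\kappa_J\of(\rho,F-)$ is, which is condition~(c) of Definition~F8.26. So locally universal horizontal morphisms are strong pointwise copairings, and universal ones are surjective too.

\begin{lemma}\label{basic}
For any copairing $\iota$ the following hold.
\begin{enumerate}
\item The cells $\xi_J$ are left Kan.
\item The map \eqref{transpose} is a bijection if $h$ and $k$ are identities.
\item For $\phi\in\cls{\id,K,k}{J}$, the cell $\phi^\flat$ is cartesian if and only if $\xi_J\of F\phi$ is left Kan. In that case $\xi_J\of F\phi=\xi_K\hc\sigma$ for an isomorphism $\sigma\colon\ol K\iso\ol JFk$.
\item If $\iota$ is stable then \eqref{transpose} is a bijection whenever $h$ is an identity.
\end{enumerate}
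\end{lemma}
\begin{proof}
Part (a) follows from density of $\yon$ and (P2). Part (b) follows from Definition~\ref{copairing}(b) and \eqref{compare} with $\rho=\id_\iota$.

By (P1) and (P3), $\phi^\flat$ is cartesian if and only if $\chi_{J^\flat}\of\phi^\flat$ is left Kan. Since $\chi_{J^\flat}\of\phi^\flat\of\kappa_K=\chi_\iota\hc(\xi_J\of F\phi)$, the equivalence in (c) follows from (P2). The factorisation $\sigma$ exists by (a) and is invertible by (P2).

For (d), apply (c) to the cartesian cell $\rho$ defining $K=J(\id,k)$. The cells in $\cls{\id,\ul H,k}{J}$ are uniquely of the form $\rho\of\phi$ with $\phi\in\cls{\ul H}{K}$, and $\xi_J\of F(\rho\of\phi)=(\xi_K\of F\phi)\hc\sigma$. Now use (b).
\end{proof}

In particular, by (c), $J\iso K$ implies $\ol J\iso\ol K$.

\begin{lemma}\label{unit from small}
If $A$ is unital or $\iota$ is surjective then $u$ is $\iota$-small. If $u$ is $\iota$-small then $A$ has a left unit $U$, and $\ol U\iso u$.
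\end{lemma}
\begin{proof}
The surjective case of the first assertion is clear. If $\nu\colon(A)\Rar I_A$ defines a horizontal unit then $\xi_{I_A}\of F\nu\colon u\Rar\ol{I_A}$ is invertible by (P5) and (P2).

Now suppose that $\sigma\colon u\iso\ol U$ for some $U\colon A\brar A$. By Lemma~\ref{basic}(b) there is a cell $\nu\colon(A)\Rar U$ with $\xi_U\of F\nu=\sigma$. The same lemma identifies $-\of(\nu,\id)\colon\cls{U\conc\ul H}{J}\to\cls{\ul H}{J}$ with
\[
-\of(F\nu,\id)\colon\cls{u,FU\conc F\ul H,\ol J}{\ps C}\to\cls{u,F\ul H,\ol J}{\ps C}.
\]
Preceding this map by the bijection $\xi_U\hc-$ gives the bijection $\sigma\hc-$, so it is a bijection.
\end{proof}

\subsection{Criteria for stability}
Criterion (a) below is essentially Lemma~F8.27. The preservation argument in (b) is standard; compare Theorem~7.24 of \cite{CS}. Criterion (c) produces restrictions in $\K$ without assuming any.

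\begin{proposition}\label{criteria}
A copairing $\iota$ is stable in each of the following cases.
\begin{enumerate}
\item It is pointwise, and the restrictions $J(\id,k)$ of morphisms $J$ with source $A$ exist and are preserved by $F$.
\item It is pointwise, and $\K$ has horizontal units and restrictions on the right.
\item It is strong, and $gFk$ is $\iota$-small whenever $g$ is.
\end{enumerate}
The second requirement in \textup{(c)} holds if an $\iota$-universal morphism exists, and also if $\iota$ is surjective and $\yon$ is good.
\end{proposition}
\begin{proof}
(a) Let $\rho$ define $K=J(\id,k)$. By assumption $\kappa_J\of(\id_\iota,F\rho)=\rho'\of\kappa'$ with $\rho'$ cartesian and $\kappa'$ right cocartesian. Then $\kappa'=\phi\of\kappa_K$ with $\phi$ invertible, so $\rho^\flat=\rho'\of\phi$ is cartesian.

(b) We show that $F$ preserves the cartesian cell $\rho$ defining $J(\id,k)$, where $k\colon X\to B$. The conjoint $k^*=I_B(\id,k)$ exists. Let $\gamma\in\cls{\id,k^*,k}{B}$ be its cartesian cell. Define $\gamma'\in\cls{k,(X),\id}{k^*}$ by $\gamma\of\gamma'=\id_k$, and $\pi\colon(J,k^*)\Rar J(\id,k)$ by $\rho\of\pi=\id_J\hc\gamma$. Then $\pi\of(\rho,\gamma')=\id$, as one sees by composing with $\rho$. The images under $F$ of these three equations show that, on cells with vertical target $Fk\of l$, the map $\psi\mapsto F\pi\of(\psi,F\gamma'\of l)$ is inverse to $F\rho\of-$.

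(c) Given $J\colon A\brar B$ and $k\colon X\to B$, choose $K\colon A\brar X$ and $\sigma\colon\ol K\iso\ol JFk$. Since $\iota$ is strong there is a cell $\rho\in\cls{\id,K,k}{J}$ with $\xi_J\of F\rho=\xi_K\hc\sigma$. For $\phi\in\cls{h,\ul H,l}{K}$ we have
\[
\xi_J\of F(\rho\of\phi)=(\xi_K\of F\phi)\hc(\sigma\of Fl).
\]
The maps \eqref{transpose} for $J$ and $K$ are bijections, so $\rho\of-$ is one too. Thus $\rho$ is cartesian, and so is $\rho^\flat$ by Lemma~\ref{basic}(c).

The last assertion follows from (U2) in the first case. In the second, all morphisms $FB\to\ps C$ are $\iota$-small.
\end{proof}

\section{Yoneda morphisms and internal homs}\label{s:main}

Theorem~\ref{sufficient} shows that Yoneda morphisms and $\iota$-universal morphisms correspond when $\iota$ is stable, and Theorem~\ref{necessary} shows that the correspondence forces stability. We then specialise, first to strong copairings and then to horizontal duals.

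\subsection{The correspondence for a general functor}
We keep the notation of the previous section.

\begin{theorem}\label{sufficient}
Let $\iota\colon C\brar FA$ be a stable copairing.
\begin{enumerate}
\item Let $\yon_A\colon A\to P$ be a Yoneda morphism with a companion $E$. Then $\yon_A$ is good, $A$ has a left unit $U$, the morphism $\eps:=\ol E\colon FP\to\ps C$ is $\iota$-universal, and $\eps F\yon_A\iso\ol U$.
\item Let $\eps\colon FP\to\ps C$ be $\iota$-universal and let $U$ be a left unit of $A$. Choose, by \textup{(U2)}, any $\yon_A\colon A\to P$ with $\eps F\yon_A\iso\ol U$. Then $\yon_A$ is a good Yoneda morphism, and its companion $E$ satisfies $\ol E\iso\eps$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $e\in\cls{\yon_A,E,\id}{P}$ be cartesian. For $f\colon B\to P$ let $\rho_f$ be the cartesian cell defining $E_f:=E(\id,f)$, which exists by stability. Then $e\of\rho_f$ defines $E_f$ as $P(\yon_A,f)$. So $\yon_A$ is good, and $U:=E_{\yon_A}$ is a left unit by Lemma~\ref{unit from yoneda}. By Lemma~\ref{basic}(c) the cell $\xi_E\of F\rho_f$ is left Kan and $\eps Ff\iso\ol{E_f}$. This gives $\eps F\yon_A\iso\ol U$. It also gives (U2), because every $J\colon A\brar B$ is isomorphic to $E_{J^\lambda}$.

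For (U1) we follow the proof of Theorem~F8.33. The map
\[
\rho_f\hc-\colon\cls{f,\ul H,g}{P}\to\cls{\id,E_f\conc\ul H,g}{E}
\]
is a bijection, since $e\of(\rho_f\hc\alpha)=(e\of\rho_f)\hc\alpha$ with $e$ cartesian and $e\of\rho_f$ left Kan. By Lemma~\ref{basic}(d) the left-hand side of
\[
\xi_E\of F(\rho_f\hc\alpha)=(\xi_E\of F\rho_f)\hc(\eps\of F\alpha)
\]
is therefore a bijective function of $\alpha$. As $\xi_E\of F\rho_f$ is left Kan, so is $\eps\of F\alpha$ a bijective function of $\alpha$.

(b) Define $\zeta_J\in\cls{\ol U,FJ,\ol J}{\ps C}$ by $\xi_U\hc\zeta_J=\xi_J\of F\ell_J$. We claim that all of the following maps are bijections:
\begin{align}
\zeta_J\of F-&\colon\cls{h,\ul H,k}{J}\to\cls{\ol UFh,F\ul H,\ol JFk}{\ps C},\label{claim1}\\
\zeta_J\hc-&\colon\cls{\ol J,F\ul H,\ol K}{\ps C}\to\cls{\ol U,FJ\conc F\ul H,\ol K}{\ps C}.\label{claim2}
\end{align}
For \eqref{claim1} let $\rho$ define $U(\id,h)$. Then
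\[
(\xi_U\of F\rho)\hc(\zeta_J\of F\phi)=\xi_J\of F\bigl(\ell_J\of(\rho,\phi)\bigr).
\]
The right-hand side is a bijective function of $\phi$ by Lemmas~\ref{bending} and~\ref{basic}(d), and $\xi_U\of F\rho$ is left Kan by stability. So \eqref{claim1} is a bijection. For \eqref{claim2} we use
\[
\xi_U\hc\zeta_J\hc\psi=(\xi_J\hc\psi)\of(F\ell_J,\id).
\]
As $\xi_U$ and $\xi_J$ are left Kan, it suffices that $-\of(F\ell_J,\id)$ be bijective on cells with vertical source $u$ and vertical target $\ol K$. Lemma~\ref{basic}(b) identifies this map with $-\of(\ell_J,\id)\colon\cls{J\conc\ul H}{K}\to\cls{(U,J)\conc\ul H}{K}$, which is a section of the bijection $-\of(\nu,\id)$. This proves the claim.

Fix $\tau\colon\eps F\yon_A\iso\ol U$. Say that $J\colon A\brar B$ \emph{matches} $l\colon B\to P$ if there is an isomorphism $\tau'\colon\ol J\iso\eps Fl$. By (U2) every $J$ matches some $l$, and every $l$ is matched by some $J$. For a matching pair, (U1) gives a cell $\eta\in\cls{\yon_A,J,l}{P}$ with $\eps\of F\eta=\tau\hc\zeta_J\hc\tau'$. For $\phi\in\cls{h,\ul H,k}{J}$ we have
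\begin{equation}\label{eta}
\eps\of F(\eta\of\phi)=(\tau\of Fh)\hc(\zeta_J\of F\phi)\hc(\tau'\of Fk),
\end{equation}
so $\eta$ is cartesian by (U1) and \eqref{claim1}. For $\beta\in\cls{l,\ul H,g}{P}$ we have
\[
\eps\of F(\eta\hc\beta)=\tau\hc\zeta_J\hc\tau'\hc(\eps\of F\beta).
\]
Since $\eps Fg\iso\ol K$ for some $K$, (U1) and \eqref{claim2} show that $\eta$ is left Kan.

Every $J$ occurs in a matching pair, so $\yon_A$ satisfies the Yoneda axiom. Every $l$ does, so all restrictions $P(\yon_A,l)$ exist. Any cartesian cell defining $P(\yon_A,l)$ differs from $\eta$ by an invertible horizontal cell, so $\yon_A$ is dense. Finally, taking $l=\id_P$ gives $\ol E\iso\eps$.
\end{proof}

The use of the cells $\eta$ in the next proof comes from Lemma~F8.37.

\begin{theorem}\label{necessary}
Let $\iota\colon C\brar FA$ be any copairing, let $\eps\colon FP\to\ps C$ be $\iota$-universal, and let $\yon_A\colon A\to P$ satisfy $\eps F\yon_A\iso u$. The following are equivalent:
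\begin{enumerate}
\item $\iota$ is stable;
\item $\yon_A$ is a good Yoneda morphism;
\item $\yon_A$ satisfies the Yoneda axiom;
\item all restrictions $P(\yon_A,l)$ exist;
\item $\iota$ is strong.
\end{enumerate}
\end{theorem}
\begin{proof}
By (U2) $u$ is $\iota$-small, so (a) $\Rar$ (b) follows from Lemma~\ref{unit from small} and Theorem~\ref{sufficient}(b). Clearly (b) implies (c) and (d), and (e) $\Rar$ (a) is Proposition~\ref{criteria}(c). It remains to derive (e) from either (c) or (d).

Fix $\tau\colon\eps F\yon_A\iso u$. If $J$ matches $l$, by $\tau'\colon\ol J\iso\eps Fl$, define $\eta\in\cls{\yon_A,J,l}{P}$ by $\eps\of F\eta=\tau\hc\xi_J\hc\tau'$. Equation \eqref{eta} holds with $\xi_J$ in place of $\zeta_J$. Hence $\eta\of-$ is a bijection on $\cls{h,\ul H,k}{J}$ if and only if \eqref{transpose} is. In particular, by Lemma~\ref{basic}(b), the pair $(J,\eta)$ represents the functor $J'\mapsto\cls{\yon_A,J',l}{P}$ on the category of morphisms $A\brar B$ and horizontal cells. If $P(\yon_A,l)$ exists then it represents the same functor. In that case $J\iso P(\yon_A,l)$, the cell $\eta$ is cartesian, and all the maps \eqref{transpose} for $J$ are bijections.

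Since every $J$ matches some $l$, this proves (d) $\Rar$ (e). Assume (c). Given $J$, choose $l$ with $J\iso P(\yon_A,l)$, and choose $J'$ matching $l$. By the above $J'\iso P(\yon_A,l)\iso J$. So $J$ itself matches $l$, and the above applies to it.
\end{proof}

\begin{corollary}\label{lifting}
Let $F\colon\K\to\L$ be any functor, $\yon\colon C\to\ps C$ a Yoneda morphism and $\iota\colon C\brar FA$ a strong copairing, for instance a locally universal morphism.
\begin{enumerate}
\item If $A$ is unital and $\eps\colon FP\to\ps C$ is $\iota$-universal, then the morphism $\yon_A\colon A\to P$ with $\eps F\yon_A\iso\iota^\lambda$ is a good Yoneda embedding.
\item If $\iota$ is surjective and $\yon$ is good, then an object $P$ is the target of a Yoneda morphism $A\to P$ that has a companion if and only if there is a universal morphism $FP\to\ps C$.
\end{enumerate}
\end{corollary}
\begin{proof}
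In both cases $\iota$ is stable by Proposition~\ref{criteria}(c), and $A$ has a left unit $U$ with $\ol U\iso\iota^\lambda$ by Lemma~\ref{unit from small}. Apply Theorem~\ref{sufficient} and (P4).
\end{proof}

Part (a) shows that hypothesis (a) of Theorem~F8.36 can be deleted. That hypothesis asks for $\yon_{A*}$, for restrictions of $\yon_{A*}$ and of $\yon_{A*}^\flat$, and for $F$ to preserve the former. The hypotheses of Theorem~F8.33 imply, by (P1), those of Proposition~\ref{criteria}(a), so that theorem follows from Theorem~\ref{sufficient}(a) and Lemma~\ref{unit from small}.

\subsection{The monoidal case}
Let $\K$ be a monoidal augmented virtual double category with a Yoneda embedding $\yon\colon I\to\ps I$, and let $\iota\colon I\brar A^\circ\tens A$ define a weak horizontal dual. For morphisms $\yon_A\colon A\to P$ and $\ev\colon A^\circ\tens P\to\ps I$ consider the following conditions. For unital $A$ they are the two sides of Theorem~F8.21, except that in (ih) no companion is assumed.
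\begin{enumerate}
\item[(ye)] $\yon_A$ is a Yoneda morphism with a companion, and $\cls{\yon,\yon_{A*}^\flat,\ev}{\ps I}$ contains a cartesian cell.
\item[(ih)] $\ev$ defines $P$ as $[A^\circ,\ps I]_\iota$, and $\cls{\yon,\iota,\ev\of(A^\circ\tens\yon_A)}{\ps I}$ contains a cartesian cell.
\end{enumerate}

\begin{theorem}\label{monoidal}
Let $\K$, $\yon$ and $\iota$ be as above.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Suppose that $\iota$ is stable. Then $A$ has a Yoneda morphism with a companion if and only if $A$ has a left unit and $[A^\circ,\ps I]_\iota$ exists. Such a Yoneda morphism is good, its target is $[A^\circ,\ps I]_\iota$, and it is an embedding if and only if $A$ is unital.
\item Suppose that $A^\circ$ is a horizontal dual or that $A$ is unital. Then $A$ has a left unit, and for any $\yon_A$ and $\ev$ the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
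\item both \textup{(ye)} and \textup{(ih)} hold;
\item \textup{(ye)} holds and $\iota$ is stable;
\item \textup{(ih)} holds and $\iota$ is stable;
\item \textup{(ih)} holds and all restrictions $P(\yon_A,l)$ exist.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
Take $F=A^\circ\tens-$. Part (1) is Theorem~\ref{sufficient} together with (P4). In (2), Lemma~\ref{unit from small} gives a left unit $U$ with $\ol U\iso u$. By (P3) the cartesian cells in (ye) and (ih) exist exactly if $\ev\iso\ol{\yon_{A*}}$ and $\ev\of F\yon_A\iso u$ respectively. Thus (b) $\Leftrightarrow$ (c) is Theorem~\ref{sufficient}, and together they give (a). The implications (a) $\Rar$ (c) $\Leftrightarrow$ (d) follow from Theorem~\ref{necessary}.
\end{proof}

Conditions (i) and (ii) of the Introduction imply stability by Proposition~\ref{criteria}(a), so (b) $\Leftrightarrow$ (c) contains Theorem~F8.21. Notice also that, given (i), either one of (ii) and (iv) suffices for (ih) $\Rar$ (ye), by (c) and (d) respectively.

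\begin{example}\label{group}
An object with a horizontal dual need not be unital. In the augmented virtual equipment $\Prof$ of $\Set$-valued profunctors between large categories, let $A$ be a simple group that is not small, regarded as a category. It is not unital, and all its actions on small sets are trivial. Hence profunctors $A\brar B$ are just functors $B\to\Set$, and the singleton profunctor $1\brar1\times A$ makes $1$ a stable horizontal dual of $A$. The resulting Yoneda morphism $A\to\Set$ is constant at the singleton.
\end{example}

\section{Counterexamples}\label{s:counter}

Theorem~\ref{monoidal} shows that stability is needed for a Yoneda morphism and an internal hom to be compatible. It leaves open whether the mere existence of the one implies that of the other. Here we show that it does not, and that the companion in Theorem~\ref{monoidal}(1) is needed too.

\begin{theorem}\label{counter}
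Each of the following occurs for some unital object $A$ with a horizontal dual $A^\circ$, in a monoidal augmented virtual equipment with a good Yoneda embedding $I\to\ps I$:
\begin{enumerate}
\item $A$ has a good Yoneda embedding, but $[A^\circ,\ps I]$ does not exist;
\item $[A^\circ,\ps I]$ exists, but $A$ has no Yoneda morphism;
\item the dual is stable and $A$ has a Yoneda embedding, but $[A^\circ,\ps I]$ does not exist.
\end{enumerate}
\end{theorem}

In this situation $[A^\circ,\ps I]$ and $[A^\circ,\ps I]_\iota$ mean the same. We prove the three parts in turn. The first two examples are locally thin, that is, a boundary has at most one cell, so no equations between cells need to be checked.

\subsection{A presheaf object without an internal hom}
We construct $\K$ with four objects $I$, $D$, $P$ and $Z$. Let $S(P)=\{1,c,x,cx\}$ be the free commutative idempotent monoid on $c$ and $x$, and let $S(X)=\{1,c\}$ for $X\neq P$.

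The only vertical morphisms into $I$ and $D$ are the identities, each object has a single vertical morphism into $Z$, and the vertical morphisms $X\to P$ are the elements of $S(X)$. For $k\colon X\to Y$ let $k^\bullet\colon S(Y)\to S(X)$ be the homomorphism that fixes $c$ and, if $Y=P$, sends $x$ to $k$. For $l\colon Y\to P$ put $l\of k=k^\bullet l$; all other composites are forced. Then $(l\of k)^\bullet=k^\bullet l^\bullet$, and we obtain a category with $\id_P=x$.

The horizontal morphisms $X\brar Y$ are the elements of $S(Y)$ if $X\in\{I,D\}$; for other $X$ there are none. For a path $\ul H$ ending at $Y$ write $|\ul H|\in S(Y)$ for the product of its entries. A boundary with vertical morphisms $f$ and $g$, horizontal source $\ul H$ and horizontal target $\ul K$ has a cell when
\[
g^\bullet(s\,|\ul K|)\ \text{ divides }\ f^\bullet(s)\,|\ul H|\qquad\text{for all $s$ in the domain of $f^\bullet$.}
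\]
This condition makes sense for paths $\ul K$ of any length. It holds for identities and is preserved by horizontal and vertical pasting, so $\K$ is an augmented virtual double category. Explicitly:
\begin{itemize}[label=-,itemsep=1pt]
\item $\cls{f,\ul H,g}{J}$ is non-empty if and only if $g^\bullet J$ divides $|\ul H|$;
\item $\cls{f,\ul H,g}{P}$ is non-empty if and only if $g$ divides $f\,|\ul H|$;
\item all nullary cells into $I$, $D$ and $Z$ exist.
\end{itemize}
Hence $J(\id,k)=k^\bullet J$, and $\K$ is an augmented virtual equipment. The objects $I$ and $D$ are unital, with units $1$. For $\yon=1\colon I\to P$ we have $P(\yon,g)=g$. Both $\cls{\yon,g\conc\ul H,l}{P}$ and $\cls{g,\ul H,l}{P}$ are non-empty exactly if $l$ divides $g\,|\ul H|$. So $\yon$ is a good Yoneda embedding.

Next we define a strict monoidal structure. On objects it is commutative with unit $I$ and absorbing element $Z$, and
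\[
D\tens D=D,\qquad D\tens P=P,\qquad P\tens P=Z.
\]
A product of vertical morphisms is forced unless its target is $P$. In that case one factor is some $k\colon X\to P$ and the other is $\id_I$ or $\id_D$. We let the product be $k$ in the first case and $t(k)$ in the second, where $t$ substitutes $1$ for $c$. This is associative because $t$ is idempotent. It is functorial because $t(x)=x$ and $t(k^\bullet l)=(\id_D\tens k)^\bullet(t(l))$, as one checks on generators.

The product $J\tens J'$ of horizontal morphisms is $JJ'$, with $1$ substituted for $x$ if its target is $Z$. This too is associative and unital. To see that products of cells exist, take two cells of equal arities, with sources $\ul H$ and $\ul H'$ and with horizontal targets ending at $Y$ and $Y'$.

Suppose that $Y\tens Y'\neq P$. Only the unary case needs checking. If $c$ divides $JJ'$ then it divides $|\ul H|$ or $|\ul H'|$, hence $|\ul H\tens\ul H'|$, as required.

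Otherwise we may assume that $Y=P$ and $Y'\in\{I,D\}$. The vertical morphisms of the second cell are then identities, and $|\ul H\tens\ul H'|=|\ul H||\ul H'|$. In the unary case $(g\tens\id)^\bullet(JJ')$ divides $g^\bullet(J)J'$, which divides $|\ul H||\ul H'|$. In the nullary case $g$ divides $f|\ul H|$, and therefore $t(g)$ divides $t(f)|\ul H|$. So the product cell exists.

\begin{proof}[Proof of Theorem~\ref{counter}\textup{(a)}]
Take $A=I$, $A^\circ=D$ and $\iota=1\colon I\brar D$. For $J\colon I\brar B$ both $D\tens J$ and $J^\flat$ are the element $J$ of $S(D\tens B)=S(B)$. Cells depend on their source path only through its ends and its product, so $(\iota,D\tens J)\Rar J^\flat$ is cocartesian and remains so after restriction. Definition~\ref{copairing}(b) and surjectivity are immediate. Thus $D$ is a horizontal dual of $A$, and $A$ has the good Yoneda embedding $\yon$.

Suppose that $\ev\colon D\tens Q\to P$ is universal. The morphism $\id_D\tens f$ is the same for all $f\colon I\to Q$: it is $1$ if $Q=P$, and otherwise there is at most one $f$. But $1$ and $c$ are non-isomorphic morphisms $D\tens I\to P$. This contradicts (U2).
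\end{proof}

\subsection{An internal hom without a presheaf object}
We modify the equipment $\ModRel$ of modular relations, restricted to posets. Recall that a relation $J\colon X\brar Y$ is modular if $x'\leq x$, $xJz$ and $z\leq z'$ imply $x'Jz'$. For a path $\ul H$ write $x\ul Hx'$ for the composite relation, which is $\leq$ if $\ul H$ is empty. A boundary as above has a cell in $\ModRel$ when $x\ul Hx'$ implies $(fx)\ul K(gx')$.

Let $N=\{0,a,p,\infty\}$ be the commutative monoid of \emph{colours}, with unit $0$ and with $m+n=\infty$ for $m,n\neq0$. Order it by making $0$, $a$ and $p$ incomparable and below $\infty$. Let $\preceq$ be the order obtained by adding $a\preceq p$. Addition is monotone for both orders. Define $\K$ as follows.
\begin{itemize}[label=-,itemsep=1pt]
\item An object is a poset $X$ with a monotone colouring $|\cdot|\colon X\to(N,\leq)$.
\item A vertical morphism is a monotone map $k$ such that, for each $x$, either $|kx|=|x|$, or $|x|=a$ and $|kx|=p$. In the latter case we say that $k$ \emph{marks} $x$.
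\item A horizontal morphism $J\colon X\brar Y$ is a modular relation such that $X$ has no element of colour $p$ and $xJz$ implies $|x|\preceq|z|$.
\item Nullary cells are those of $\ModRel$. A unary cell is a cell of $\ModRel$ whose vertical target marks no $x'$ for which $x\ul Hx'$ holds for some $x$.
\end{itemize}
A composite $kl$ marks $x$ exactly if $l$ marks $x$ or $k$ marks $lx$.

We check that cells compose. Let $\psi\in\cls{f,\ul K,k}{J}$ be unary and consider $\psi\of(\phi_1,\dots,\phi_n)$, where $\phi_i$ has source $\ul H_i$ and vertical morphisms $f_{i-1}$ and $f_i$. Suppose that $x_{i-1}\ul H_ix_i$ for all $i$. Then $(f_0x_0)\ul K(f_nx_n)$, so $k$ does not mark $f_nx_n$. We show by induction that $f_i$ does not mark $x_i$. For $i=0$ this holds because the source of $J$ has no colour $p$. If $\phi_i$ is unary it holds by definition. If $\phi_i$ is nullary and $f_i$ marks $x_i$, then $|x_{i-1}|\preceq a$ and $|f_{i-1}x_{i-1}|\leq p$. So $f_{i-1}$ marks $x_{i-1}$, contrary to the induction hypothesis.

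The cartesian product of posets and relations, with colours added, makes $\K$ monoidal, since $k\times k'$ can mark $(x,x')$ only if $k$ marks $x$ or $k'$ marks $x'$. The unit $I$ is the point of colour $0$. Objects without the colour $p$ are unital, and restrictions on the left are preimages. The restriction $J(\id,k)$ relates $z$ to $x$ when $zJ(kx)$ and $k$ does not mark $x$. This relation is modular because the marked elements form a downset, and its universal property follows from the description of marking by composites. Thus $\K$ is a monoidal augmented virtual equipment.

For $m\in\{0,p\}$ let $\Omega_m$ be the subposet of $\{0,p,\infty\}\times\{\bot<\top\}$ that omits $(m,\top)$, coloured by the first coordinate. The first coordinate of a vertical morphism into $\Omega_m$ is forced. Hence morphisms $B\to\Omega_p$ correspond to upsets $S\subseteq B$ that avoid the colours $a$ and $p$, and morphisms $B\to\Omega_0$ to upsets that avoid the colour $0$. In both cases
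\begin{equation}\label{omega}
\cls{S,\ul H,S'}{\Omega_m}\neq\emptyset\quad\text{if and only if}\quad\text{$x\in S$ and $x\ul Hx'$ imply $x'\in S'$}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{counter}\textup{(b)}]
Let $\yon=(0,\top)\colon I\to\Omega_p$. The morphisms $I\brar B$ are the upsets that avoid $a$ and $p$. For cells into such a morphism the marking condition is void, because $|x|=0$ and $x\ul Hx'$ imply $|x'|\in\{0,\infty\}$. So \eqref{omega} shows that $\Omega_p(\yon,S)=S$, and that the cartesian cell is left Kan. Thus $\yon$ is a good Yoneda embedding.

Let $A=A^\circ$ be the point of colour $a$ and let $\iota\colon I\brar A\tens A$ be the total relation. The morphisms $A\brar B$ and the morphisms $I\brar A\tens B$ both correspond to the upsets of $B$ that avoid the colour $0$, and $J\mapsto J^\flat$ is this correspondence. The cell $\kappa_J$ is cocartesian, since cells depend on their source path only through its composite relation. It remains so after restriction: the upset $J^\flat$ consists of elements of colour $\infty$, so the restrictions of $J^\flat$ and of $A\tens J$ are plain preimages. Horizontal cells are those of $\ModRel$, which gives Definition~\ref{copairing}(b). So $A^\circ$ is a horizontal dual of $A$.

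The morphisms $B\to\Omega_0$ and $A\tens B\to\Omega_p$ correspond to the same upsets of $B$. Let $\ev\colon A\tens\Omega_0\to\Omega_p$ correspond to $\id_{\Omega_0}$. It satisfies (U2), and (U1) follows from \eqref{omega}. Hence $[A^\circ,\ps I]=\Omega_0$.

Finally let $B$ be the point of colour $p$, let $J\colon A\brar B$ be the total relation, and let $k\colon A\to B$ be the unique map. Any nullary cell in $\cls{f,J,g}{Q}$ gives $f\leq gk$, so that $\cls{f,(A),gk}{Q}$ is non-empty. But $\cls{\id,(A),k}{J}$ is empty, because $k$ marks the point of $A$. So no nullary cell with source $J$ is cartesian, and no morphism with source $A$ satisfies the Yoneda axiom.
\end{proof}

\subsection{A Yoneda embedding without a companion}
The last example exploits the fact that a presheaf object may contain presheaves that are too large.

\begin{proof}[Proof of Theorem~\ref{counter}\textup{(c)}]
Let $A$ be the category $(0\to1)$. Let $Q$ be the full subcategory of $[A^{\mathrm{op}},\Set']$ consisting of the $\Set$-valued presheaves and one constant presheaf at a set that is not small. Let $\K\subset\Prof$ be full on the categories isomorphic to $S\times\Set^m\times Q^n$, with $S$ small and $m,n\geq0$. This is a monoidal augmented virtual equipment. It contains the good Yoneda embedding $1\to\Set$ (Example~F4.9) and the horizontal dual $A^{\mathrm{op}}$ (Example~F8.23), which is stable by Proposition~\ref{criteria}(a).

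Let $\yon_A\colon A\to Q$ be the usual embedding. By the Yoneda lemma a cell in $\cls{\yon_A,J,l}{Q}$ is a natural family $J(z,b)\to(lb)(z)$. It is cartesian exactly if this family is invertible (test with the empty path at $1$), and then it is left Kan, again by the Yoneda lemma. So $\yon_A$ is a Yoneda embedding.

If $[A^{\mathrm{op}},\Set]$ existed in $\K$ then, by (U1) and (U2) at the object $1$, the category of presheaves on $A$ would be equivalent to some $S\times\Set^m\times Q^n$. Local smallness forces $n=0$, and largeness then forces $m\geq1$. The number of isomorphism classes of subterminal objects would thus be even or infinite. For presheaves on $A$ it is three.
\end{proof}

\section{Internal homs into Cauchy complete objects}\label{s:closed}

We now pass from $\ps I$ to other targets. Internal homs into presheaf objects are obtained by currying. The targets that admit internal homs are closed under inverters (Lemma~\ref{inverters}), and a Cauchy complete object of bounded size is an inverter of a cell between morphisms of presheaf objects (Proposition~\ref{cauchy}). Together these give Theorem~\ref{closed}.

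\subsection{Inverters}
Let $\alpha\colon f\Rar g$ be a vertical cell, with $f,g\colon T\to Q$. An \emph{inverter} of $\alpha$ is a full and faithful $j\colon C\to T$ such that, for any $h\colon B\to T$, the cell $\alpha\of h$ is invertible if and only if $h\iso jh'$ for some $h'\colon B\to C$.

\begin{lemma}\label{inverters}
Let $F\colon\K\to\L$ be a functor, where $\K$ has inverters, and let $j\colon C\to T$ be an inverter in $\L$ as above. If there are universal morphisms from $F$ to $T$ and to $Q$, then there is one from $F$ to $C$.
\end{lemma}
\begin{proof}
Let $\delta\colon FT'\to T$ and $\zeta\colon FQ'\to Q$ be universal. Choose $f',g'\colon T'\to Q'$ with $\zeta Ff'\iso f\delta$ and $\zeta Fg'\iso g\delta$, and let $\alpha'\colon f'\Rar g'$ correspond to $\alpha\of\delta$. By (U1), $\alpha'\of h$ is invertible if and only if $\alpha\of\delta Fh$ is. Let $i\colon C'\to T'$ be the inverter of $\alpha'$. Then $\delta Fi\iso j\eps$ for some $\eps\colon FC'\to C$.

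The morphism $\eps$ satisfies (U1) because $\delta$ does and $i$ and $j$ are full and faithful. Given $k\colon FB\to C$, write $jk\iso\delta Fh$. Then $\alpha'\of h$ is invertible, so $h\iso ih'$. Hence $jk\iso j\eps Fh'$, and so $k\iso\eps Fh'$.
\end{proof}

\subsection{Cauchy complete objects}
We use Lawvere's notion of Cauchy completeness \cite{Lawvere}. As units and composites may be missing, we spell out what adjoints are. In an equipment they are the adjoints of the horizontal bicategory.

\begin{definition}
A morphism $J\colon C\brar B$ is a \emph{right adjoint} if there are a morphism $L\colon B\brar C$, a cocartesian horizontal cell $\kappa\colon(L,J)\Rar N$, a horizontal cell $\eta\colon(B)\Rar N$ and a nullary cell $e\in\cls{\id,(J,L),\id}{C}$ such that
\[
r\of(\id_J,\eta)=\id_J\qquad\text{and}\qquad s\of(\eta,\id_L)=\id_L.
\]
Here $r$ and $s$ are defined by $r\of(\id_J,\kappa)=e\hc\id_J$ and $s\of(\kappa,\id_L)=\id_L\hc e$. The object $C$ is \emph{Cauchy complete} if every right adjoint $C\brar B$ is the conjoint of a morphism $B\to C$.
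\end{definition}

Let $T$ be a unital object of an augmented virtual equipment, so that all restrictions $T(f,g)$ exist. We say that $j\colon C\to T$ is \emph{composable} if there is a horizontal cell $(j^*,j_*)\Rar M$ such that all the induced cells
\[
\kappa_{f,g}\colon\bigl(T(f,j),T(j,g)\bigr)\Rar M(f,g)
\]
are cocartesian. In an equipment every morphism is composable, because restriction is given by composition with companions and conjoints.

The cell $\mu$ in the next proof formalises the map $\int^cT(p,jc)\times T(jc,q)\to T(p,q)$. Using this map to recognise the objects of a Cauchy completion is a known idea. See \cite{KS} for the enriched theory of Cauchy completion, and Observation~3.42 of \cite{norm} for the fact that the map is invertible when either argument is atomic.

\begin{proposition}\label{cauchy}
In an augmented virtual equipment let $T$ be unital, with a Yoneda embedding $\yon_T\colon T\to\ps T$, and let $j\colon C\to T$ be full and faithful and composable. If $C$ is Cauchy complete then $j$ is the inverter of a vertical cell between two morphisms $T\to\ps T$.
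\end{proposition}
\begin{proof}
Let $t_{f,g}$ be the cartesian cell defining $T(f,g)$. For morphisms $f\colon X\to T$, $g$ and $h$ into $T$, define horizontal cells
\[
m_{f,g,h}\colon\bigl(T(f,g),T(g,h)\bigr)\Rar T(f,h)\qquad\text{and}\qquad i_f\colon(X)\Rar T(f,f)
\]
by $t_{f,h}\of m_{f,g,h}=t_{f,g}\hc t_{g,h}$ and $t_{f,f}\of i_f=\id_f$. Composing with the cells $t$ shows that $m$ is associative with units $i$.

Let $\mu\colon M\Rar I_T$ be the factorisation of $m_{\id,j,\id}$ through $\kappa_{\id,\id}$. Its restrictions $\mu_{f,h}\colon M(f,h)\Rar T(f,h)$ satisfy $\mu_{f,h}\of\kappa_{f,h}=m_{f,j,h}$. So $\mu_{f,h}$ is invertible if and only if $m_{f,j,h}$ is cocartesian.

Define $\alpha\colon M^\lambda\Rar I_T^\lambda$ by $\chi_M\hc\alpha=\chi_{I_T}\of\mu$. Let $h\colon B\to T$, and let $\rho$ and $\rho'$ define $M(\id,h)$ and $I_T(\id,h)$. Then
\[
(\chi_M\of\rho)\hc(\alpha\of h)=\chi_{I_T}\of\rho'\of\mu_{\id,h}.
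\]
By (P2), $\alpha\of h$ is invertible if and only if this cell is left Kan. By (P3) and (P1) that holds if and only if the horizontal cell $\mu_{\id,h}$ is cartesian, that is, invertible. Its restrictions $\mu_{f,h}$ are then invertible too. Hence the following are equivalent: $\alpha\of h$ is invertible; $m_{\id,j,h}$ is cocartesian; $m_{f,j,h}$ is cocartesian for all $f$.

Since $j$ is full and faithful, $T(j,j)$ is the unit of $C$ and $i_j$ is cocartesian, by (P1) and Lemma~F1.21. From $m_{\id,j,j}\of(\id,i_j)=\id$ it follows that $m_{\id,j,j}$ is cocartesian. So $\alpha\of j$ is invertible.

Conversely, suppose that $\alpha\of h$ is invertible. Put $J=T(j,h)$ and $L=T(h,j)$. Take $\kappa=m_{h,j,h}$, which is cocartesian, take $\eta=i_h$, and define $e$ by $j\of e=t_{j,h}\hc t_{h,j}$. Composing with the cells $t$ shows that $r=m_{j,h,h}$ and $s=m_{h,h,j}$. The unit laws for $m$ thus show that $J$ is a right adjoint. By Cauchy completeness there is $h'\colon B\to C$ with
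\[
T(j,h)\iso C(\id,h')\iso T(j,jh').
\]
Both $m_{\id,j,h}$ and $m_{\id,j,jh'}$ are cocartesian, so $T(\id,h)\iso T(\id,jh')$. The cells $\yon_T\of t_{\id,h}$ and $\yon_T\of t_{\id,jh'}$ are cartesian, hence left Kan, and therefore $\yon_Th\iso\yon_Tjh'$. As $\yon_T$ is full and faithful, $h\iso jh'$.
\end{proof}

\subsection{Closedness}
In the remainder, a \emph{presheaf object} is the target of a good Yoneda embedding. An object is \emph{bounded} if it has a full and faithful, composable morphism into a unital presheaf object. In $\Prof$ every small category is bounded by its Yoneda embedding, the composite $M$ being a small coend. In an equipment with Yoneda embeddings every object is bounded. Recall that an object $C$ is \emph{total} if $\id_C$ has a pointwise left Kan extension along every $C\brar B$ (Definition~F6.2).

We say that a monoidal $\K$ \emph{has duals} if every unital object has a stable horizontal dual and is itself a stable horizontal dual of a unital object. In an equipment stability is automatic, by Proposition~\ref{criteria}(b).

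\begin{theorem}\label{closed}
Let $\K$ be a monoidal augmented virtual equipment that has duals, inverters and a good Yoneda embedding $I\to\ps I$. The following are equivalent:
\begin{enumerate}
\item every unital object has a good Yoneda embedding;
\item $[X,\ps I]$ exists for every unital $X$;
\item $[X,C]$ exists whenever $X$ is unital and $C$ is a presheaf object, a unital total object, or a bounded Cauchy complete object.
\end{enumerate}
If $\K$ is an equipment then they are equivalent to
\begin{enumerate}[resume]
\item $[X,C]$ exists for every $X$ and every Cauchy complete $C$.
\end{enumerate}
If, in addition, all objects are Cauchy complete and isomorphic vertical morphisms are equal, then they are equivalent to
\begin{enumerate}[resume]
\item $\K$ is closed monoidal, that is, each functor $X\tens-\colon\K\to\K$ has a right adjoint (Definition~F8.16).
\end{enumerate}
\end{theorem}
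\begin{proof}
The equivalence (a) $\Leftrightarrow$ (b) follows from Theorem~\ref{monoidal}, and (c) $\Rar$ (b) is clear. Assume (a) and (b), and let $X$ be unital. We prove (c).

First let $C$ be a presheaf object of $A$. By Theorem~\ref{monoidal} there is a universal morphism $\delta\colon A^\circ\tens C\to\ps I$. The object $A^\circ\tens X$ is unital, by (P5) applied to $\tens$, so $Q=[A^\circ\tens X,\ps I]$ exists. Composing its evaluation with the associator gives a universal morphism from $A^\circ\tens(X\tens-)$ to $\ps I$. This is isomorphic to $\delta\of(A^\circ\tens\eps)$ for some $\eps\colon X\tens Q\to C$. Since $\delta\of(A^\circ\tens-)$ is bijective on nullary cells, it reflects the existence of isomorphisms between vertical morphisms. Therefore (U1) and (U2) pass from $\delta\of(A^\circ\tens\eps)$ to $\eps$, and $Q=[X,C]$.

If $C$ is unital and total then its Yoneda embedding $\yon_C$ has a left adjoint $z$ with invertible counit (Corollary~F6.10). So $\yon_C$ is the inverter of the unit $\id_{\ps C}\Rar\yon_Cz$. If $C$ is Cauchy complete and bounded by $j\colon C\to T$, then $j$ is the inverter of a cell between morphisms $T\to\ps T$, by (a) and Proposition~\ref{cauchy}. In both cases $[X,C]$ exists by Lemma~\ref{inverters} and the case of presheaf objects.

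Now let $\K$ be an equipment. Under (a) every object is bounded, so (a) and (c) give (d). For (d) $\Rar$ (b) we show that $\ps I$ is Cauchy complete, by the usual argument for cocomplete objects (see e.g.\ the appendix of \cite{Imamura}). Let $J\colon\ps I\brar B$ have left adjoint $L$. Since $\ps I$ is total (Example~F6.3), there is a left Kan cell in $\cls{\id,J,l}{\ps I}$ for some $l$. Naturally in $H\colon B\brar\ps I$ we have
\[
\cls{H}{l_*}\iso\cls{l,H,\id}{\ps I}\iso\cls{\id,(J,H),\id}{\ps I}\iso\cls{H}{L}.
\]
Hence $L\iso l_*$, and so $J\iso l^*$.

The implication (e) $\Rar$ (b) is Example~F1.41. For the converse, under the additional hypotheses, put $F=X\tens-$ and use (d) to choose universal morphisms $\eps_C\colon FGC\to C$ for all $C$. Isomorphic vertical morphisms being equal, $f\mapsto\eps_CFf$ is a bijection on vertical morphisms. This defines $G$ on vertical morphisms.

For $J\colon C\brar D$ let $GJ$ be the restriction $(G\ps C)(G\yon_C,G(J^\lambda))$, with cartesian cell $\gamma$. Define $\eps_J\in\cls{\eps_C,FGJ,\eps_D}{J}$ by $\chi_J\of\eps_J=\eps_{\ps C}\of F\gamma$. Then $\chi_J\of\eps_J\of F\phi=\eps_{\ps C}\of F(\gamma\of\phi)$, so all maps
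\[
\eps_J\of F-\colon\cls{h,\ul H,k}{GJ}\to\cls{\eps_CFh,F\ul H,\eps_DFk}{J}
\]
are bijections. Thus vertical morphisms, nullary cells and unary cells all factor uniquely through $\eps$. For a cell $\phi$ let $G\phi$ be the factorisation of $\phi$ precomposed with the components of $\eps$ at its source. Let the unit consist of the factorisations of identities. By uniqueness of factorisations $G$ is a functor, the unit is natural, and the triangle identities hold.
\end{proof}

\subsection{Necessity of the hypotheses}
The next result shows, in this order, that Cauchy completeness, inverters and boundedness cannot be dropped from Theorem~\ref{closed}.

\begin{proposition}\label{sharp}
There are monoidal augmented virtual equipments $\K$, with duals and with good Yoneda embeddings for all unital objects, that contain unital objects $X$ and $C$ for which $[X,C]$ does not exist. Moreover any one of the following can be arranged:
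\begin{enumerate}
\item $\K$ is an equipment with inverters;
\item $\K$ is an equipment all of whose objects are Cauchy complete;
\item $\K$ has inverters and composites of non-empty paths, and $C$ is Cauchy complete.
\end{enumerate}
\end{proposition}
\begin{proof}
In all three examples the objects are posets, possibly with a topology. The vertical morphisms are the monotone (continuous) maps, the horizontal morphisms are modular relations, the cells are those of $\ModRel$, and $\tens$ is the cartesian product. Restrictions are preimages and composites are composites of relations. The dual of a unital $A$ is the opposite poset, with $J^\flat$ the relation $J$ regarded as an upset of $A^\circ\times B$; it is clearly stable. The Yoneda embedding is the map $A\to\Dn A$ into the poset of downsets. In (a) and (c) the inverter of $f\leq g$ is the subspace on which $f=g$.

(a) Take all topological spaces with an arbitrary partial order, and all modular relations. Give $\Dn A$ the indiscrete topology. Let $X=\mathbb Q$ and let $C$ be the Sierpi\'nski space, both discretely ordered. Testing against discretely ordered spaces shows that the space underlying $[X,C]$ would be an exponential $C^{\mathbb Q}$ of topological spaces. This does not exist, because $\mathbb Q$ is not core-compact; see \cite{EH}.

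(b) Let $M_3$ be the lattice with five elements and three atoms. Take the posets isomorphic to $D\times M_3^n$, with $D$ a finite distributive lattice and $n\geq0$, and all modular relations. This class is closed under products, opposites and $\Dn$.

Let $J\colon C\brar B$ have left adjoint $L$. For $b\in B$ the unit gives $c$ with $bLc$ and $cJb$, and the counit shows that $c$ is the greatest element with $cJb$. Hence $J$ is the conjoint of the monotone map $f\colon b\mapsto c$. So all objects are Cauchy complete.

Let $X$ be the two-element chain. Testing against the point shows that $[X,M_3]$ would be the poset of pairs $x\leq x'$ in $M_3$. This lattice is not distributive and has $12$ elements. As $5$ does not divide $12$, it is not in the class.

(c) Take the partially ordered topological spaces in which each point has a neighbourhood where the order agrees with the specialisation order. Take as horizontal morphisms $X\brar Y$ the modular relations that are open in $X\times Y$. The objects are closed under finite products and subspaces, and the relations under products, preimages and composition.

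Testing against the point shows that a horizontal unit must be the order relation. If that is open then so is the diagonal. Hence the unital objects are the posets with the discrete topology. For such $A$, give $\Dn A$ the topology generated by the sets $\{S\mid a\in S\}$, for $a\in A$. Its specialisation order is inclusion, and a modular relation $J\subseteq A\times B$ is open if and only if $J^\lambda\colon B\to\Dn A$ is continuous. So $A\to\Dn A$ is a good Yoneda embedding. Unital objects are Cauchy complete: the map $f$ constructed in (b) is continuous, since $f^{-1}(c)=\{b\mid bLc\text{ and }cJb\}$ is open.

Let $X$ be a countably infinite antichain and $C$ the two-element chain, both with the discrete topology. Suppose that $P=[X,C]$ exists. Evaluation gives a continuous monotone map $P\to C^X$, where $C^X$ has the product order and the product topology. Testing against the point shows that it is an isomorphism of posets. Testing against the discretely ordered Cantor space shows that its inverse is continuous. But $C^X$ is not an object: its specialisation order is discrete, while each of its non-empty open sets contains two distinct comparable points.
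\end{proof}

In (c), boundedness fails because the relevant presheaf objects are not unital. We have not determined whether the other ingredient of boundedness, the composability of $j$, can be omitted from Theorem~\ref{closed}. For equipments the question does not arise.

\end{document}
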